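\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\n}{\bm{n}}
\newcommand{\m}{\bm{m}}
\newcommand{\e}{\bm{e}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Fock-Space Fractal Dimensions as an Order Parameter of the Bosonic Mott Insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bose-Hubbard ground state is multifractal in Fock space in every spatial dimension, at every density and for every finite, non-zero ratio of hopping to repulsion. Its generalized fractal dimensions $D_q$ are positive and strictly decreasing in $q$. On a chain at integer filling we also obtain their exact behavior at small $q$, $1-D_q=A_\nu(q/\xi)^{2/3}+o(q^{2/3})$, where $\xi$ is the single-particle correlation length and $A_\nu$ is an explicit constant. The singular term is present in the whole Mott insulator and absent in the whole superfluid. The fractal dimensions at a single value of the interaction therefore identify the phase and determine its correlation length.
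\end{abstract}
\maketitle

The way in which a wavefunction spreads over a basis can distinguish phases of matter. The standard example is the Anderson transition, where critical states are \emph{multifractal} \cite{Evers}. In many-body Hilbert spaces multifractality is far more common. It occurs in localized phases \cite{Mace} and in the ground states of clean spin systems \cite{Stephan09,Atas}, where universal information has been found in the subleading terms of participation entropies \cite{Stephan09,Stephan11,Luitz}. For the Bose-Hubbard Hamiltonian (BHH) on a chain, Lindinger, Buchleitner and Rodr\'iguez \cite{Lindinger} gave numerical evidence of multifractality at all interactions. They located the transition from superfluid (SF) to Mott insulator (MI) through the finite-size drift of derivatives of the fractal dimensions, and concluded that the values of these dimensions carry no trace of it. Later work has extended the analysis to excited states \cite{Pausch} and to machine-learned wavefunctions \cite{Gao}. To our knowledge, the evidence for multifractality of the interacting ground state has remained numerical or perturbative.

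In this work, we prove multifractality at all couplings and extend it to arbitrary dimension and density. We then show that the values of the fractal dimensions do distinguish the two phases of the chain. The distinction lies at small moment index, below the indices $1$, $2$ and $\infty$ examined in Ref.~\cite{Lindinger}, and takes the form of an exact relation with the correlation length. Complete proofs are given in the Supplemental Material.

For a normalized state with amplitudes $\psi_j$ in a basis of size $\mathcal N$, let
\begin{equation}
R_q=\sum_j|\psi_j|^{2q},\qquad
\widetilde D_q=\frac{\ln R_q}{(1-q)\ln\mathcal N},
\end{equation}
with $q=1,\infty$ defined by continuity. The function $\widetilde D_q$ is non-increasing and takes values in $[0,1]$. Hence every sequence of growing systems has a subsequence along which it converges for all $q$. We call any such limit $D_q$ the generalized fractal dimensions (GFD). Our statements hold for every such limit.

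The BHH, with the repulsion as the unit of energy, is \cite{Fisher}
\begin{equation}
H=-\eta\sum_{i\sim j}b_i^\dagger b_j+V,\qquad
V=\frac12\sum_k n_k(n_k-1).
\end{equation}
The first sum runs over ordered pairs of neighbors on a periodic $d$-dimensional cubic lattice with $L$ sites. There are $N$ bosons, with $N/L\to\nu>0$, so that
\[
L^{-1}\ln\mathcal N\to s=(1+\nu)\ln(1+\nu)-\nu\ln\nu .
\]
The ground state $\ket\Psi=\sum_{\n}\psi_{\n}\ket{\n}$ has energy $E$ and positive amplitudes in the Fock basis.

Our first result is that, \emph{for all $d\geqslant1$, $\nu>0$ and $0<\eta<\infty$,}
\begin{equation}
1=D_0>D_q>D_{q'}>0\quad\text{for }0<q<q'\leqslant\infty .
\label{eq:strict}
\end{equation}
Thus the state is neither ergodic nor localized, and its GFD have no plateau. The mechanism is local. The intensities are strictly log-concave under the transfer of one boson between two sites, whatever the other occupations. A positive density of such transfers can be biased independently, which changes the mean of $\ln\psi_{\n}^2$ at first order in the bias while costing relative entropy only at second order.

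Can the GFD also tell the phases apart? From now on we take $d=1$ and $N=\nu L$ with integer $\nu$. The correlation length and the charge gap are
\begin{align}
\xi^{-1}&=\liminf_{r\to\infty}\frac{-\ln\rho(r)}{r},\quad
\rho(r)=\limsup_{L\to\infty}\av{b_0^\dagger b_r},\\
\Delta&=\liminf_{L\to\infty}\,[E(N+1)+E(N-1)-2E(N)].
\end{align}
As usual, the MI is the phase with $\Delta>0$, which rigorously includes all small $\eta$ \cite{Yarotsky}. The SF has $\xi=\infty$. Our second result is that \emph{$\Delta>0$ implies $\xi<\infty$, and that whenever $\Delta>0$ or $\xi=\infty$,}
\begin{equation}
\lim_{q\to0}\frac{1-D_q}{q^{2/3}}=\frac{A_\nu}{\xi^{2/3}},\qquad
A_\nu=\frac{\alpha\,[2\nu(\nu+1)]^{1/3}}{s}.
\label{eq:main}
\end{equation}
Here $-\alpha=-1.01879\ldots$ is the first zero of the derivative of the Airy function. At unit filling $A_1\simeq1.167$. The left-hand side of Eq.~\eqref{eq:main} is therefore an order parameter, positive in the MI and zero in the SF.

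To see where this law comes from, describe a Fock state by integer heights $h_k$ with $h_k-h_{k-1}=n_k-\nu$. Then
\begin{equation}
W(\n)=\min_{h\in\mathbb Z}\sum_k|h_k-h|
\end{equation}
is the least number of hops that turn $\ket{\n}$ into the homogeneous state $\ket{\bnu}=\ket{\nu,\ldots,\nu}$. We show that, for large heights, each hop costs a factor $e^{-1/\xi}$ in amplitude. On the one hand, if $\Delta>0$ and $0<\kappa<1/\xi$, there is a constant $C$ such that for all $\n$
\begin{equation}
\ln\psi_{\n}\leqslant-\kappa W(\n)+CL .
\label{eq:upper}
\end{equation}
On the other hand, let $\eta$ be arbitrary, $\kappa>1/\xi$ and $\Gamma,\epsilon>0$. For large $a$, and then large $L$,
\begin{equation}
\ln\psi_{\n}\geqslant-\kappa\sum_k|h_k|-\epsilon aL
\label{eq:lower}
\end{equation}
for every \emph{regular} $\n$. Regular means that $|h_k|\leqslant\Gamma a$ for all $k$, and $|h_k-h_l|\leqslant a^{7/8}$ whenever $|k-l|\leqslant a^{3/2}$.

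When all Fock states are counted equally, the heights form a random walk with step variance $\sigma^2=\nu(\nu+1)$. By Eqs.~\eqref{eq:upper} and \eqref{eq:lower}, the weight $\psi_{\n}^{2q}$ places this walk in a potential $\lambda|h|$ with $\lambda=2q/\xi$. This problem is familiar from wetting \cite{Abraham,Ioffe}. The walk is confined to heights of order $a=\lambda^{-1/3}$. To leading order, its free energy per site is the lowest eigenvalue of $-\frac12\sigma^2\partial_h^2+\lambda|h|$, namely
\begin{equation}
\varepsilon_0\lambda^{2/3},\qquad \varepsilon_0=\alpha(\sigma^2/2)^{1/3}.
\label{eq:airy}
\end{equation}
Division by $s$ gives Eq.~\eqref{eq:main}. The term $CL$ in Eq.~\eqref{eq:upper} contributes only at order $q$, so microscopic details drop out. At $q\geqslant1$ there is no such separation of scales, which is consistent with the smooth curves of Ref.~\cite{Lindinger}.

The proofs use no expansion in $\eta$, and they build on several earlier ideas. The ground state is a stable polynomial, an instance of the theory of stability preservers \cite{Borcea} (see Ref.~\cite{Wong} for related Lee-Yang properties of quantum states). This makes an inequality of Gurvits \cite{Gurvits} available. A positivity property of two replicas, close to Miyao's Griffiths inequalities \cite{Miyao,Farhat} and to loop representations \cite{Ueltschi}, gives correlation inequalities of Gaussian type \cite{Newman}. We combine these with a Ward identity in the manner of Aizenman and Simon \cite{Aizenman}. For Eq.~\eqref{eq:lower} we show that an imaginary vector potential \cite{Hatano} larger than $1/\xi$ lowers the energy extensively. That $1/\xi$ is the threshold for such a response was conjectured for correlated chains by Nakamura and Hatano \cite{Nakamura}.

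We have established multifractality of the BHH ground state and shown that, on the chain, the leading term of the participation entropies contains the correlation length. If one inserts the accepted Berezinskii-Kosterlitz-Thouless form $\xi\sim\exp(b/\sqrt{\eta_c-\eta})$, the order parameter vanishes at $\eta_c$ with an essential singularity. We have not derived that form, nor the phase diagram itself. For a hypothetical state with $\Delta=0$ and finite $\xi$, we obtain Eq.~\eqref{eq:main} only as an upper bound. The thermodynamic limit must also be taken before $q\to0$, so we do not propose Eq.~\eqref{eq:main} as a better numerical estimator of $\eta_c$. The uniqueness of the limit $D_q$ at fixed $q$, and its leading small-$q$ behavior in the SF, remain open.

\clearpage
\onecolumngrid
\begin{center}\large\bfseries Supplemental Material\\[2mm]
Fock-Space Fractal Dimensions as an Order Parameter of the Bosonic Mott Insulator\end{center}
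\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

Below, $c$ and $C$ are positive constants that do not depend on $L$ and may change from line to line. We write $\n!=\prod_kn_k!$ and $\pi(\n)=\psi_{\n}^2$, and $\e_k$ is the configuration with one boson at site $k$. The hopping term has norm $2d\eta N$, so $|E|\leqslant CL$ and $\av{n_k^2}\leqslant C$.

Matrix elements of $e^{-tH}$ are sums over worldline trajectories with positive weights. Each jump $j\to i$ contributes $\eta\sqrt{n_j(n_i+1)}$, and the interaction contributes $e^{-\int V}$. Deleting bonds can only lower these matrix elements. With $\Psi$ at both ends, the weights define a probability measure $P$ whose law at a fixed time is $\pi$. Let $\mathcal J$ be the number of jumps during $[-t,t]$. Inserting $e^{\beta\mathcal J}$ multiplies $\eta$ by $e^\beta$, and inserting $e^{\int V}$ removes the interaction. Hence, for $\beta>0$ and with $C$ independent of $t$,
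\begin{equation}
\av{e^{\beta\mathcal J}}\leqslant e^{4d\eta(e^\beta-1)tN},\qquad
\av{e^{\int_{-t}^tV}}\leqslant e^{CtL}.
\label{S:jumps}
\end{equation}

\section{Inequalities for amplitudes and correlation functions}

This section applies to any $H'=V-\sum_{ij}t_{ij}b_i^\dagger b_j$ with an irreducible, possibly non-symmetric, matrix $t_{ij}\geqslant0$. By the Perron-Frobenius theorem, the eigenvalue $E'$ with the lowest real part is real and simple. Its left and right eigenvectors are positive, and they are normalized limits of $e^{-tH'}$ applied to a Fock state. We represent a state by the polynomial $f(z)=\sum_{\n}\psi_{\n}z^{\n}/\sqrt{\n!}$, so that $b_k^\dagger=z_k$ and $b_k=\partial_k$. The numbers $\Phi_{\n}=\partial^{\n}f=\sqrt{\n!}\,\psi_{\n}$ are proportional to the first-quantized wavefunction.

\emph{Stability.} A polynomial is stable if it has no zero with all $\mathrm{Im}\,z_k>0$. Fock states are stable, and $e^{-tH'}$ preserves stability for the following reasons.

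Hopping acts as $f(z)\mapsto f(Az)$, where $A$ has non-negative entries and a positive diagonal. Such a map preserves the product of upper half-planes. For stable $f$ one has $\mathrm{Im}(\partial_kf/f)\leqslant0$ there. Therefore $f+\epsilon z_k\partial_kf=\epsilon z_kf\,[1/(\epsilon z_k)+\partial_kf/f]$ is stable for $\epsilon>0$. The operators $e^{xn_k}$ with real $x$ only rescale $z_k$, and $[(1+\epsilon n_k)e^{-\epsilon n_k}]^{t/\epsilon^2}\to e^{-tn_k^2/2}$ as $\epsilon\to0$. The Trotter formula and Hurwitz's theorem complete the argument. In particular, the left and right ground states are stable.

Differentiation and setting a variable to zero preserve stability, unless the result vanishes \cite{Borcea}. The quadratic form $\partial^{\n-\e_i-\e_j}f$, restricted to $z_i,z_j$, thus has a non-negative discriminant. In terms of amplitudes,
\begin{equation}
\pi(\n+\e_i-\e_j)\,\pi(\n-\e_i+\e_j)\leqslant\frac{n_in_j}{(n_i+1)(n_j+1)}\,\pi(\n)^2 .
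\label{S:concave}
\end{equation}

We also use the following theorem \cite{Gurvits}. Let $f$ be stable and homogeneous of degree $N$, with non-negative coefficients. If the configuration $\m=\sum_ip_i\n_i$ is a convex combination of configurations, then $\Phi_{\m}\geqslant e^{-N}\prod_i\Phi_{\n_i}^{p_i}$.

At integer filling, $\bnu$ is the average of the translates of any $\n$. A translation-invariant stable state therefore has $\Phi_{\n}\leqslant e^N\Phi_{\bnu}$. Since $\sum_{\n}\bnu!/\n!=\nu!^LL^N/N!\leqslant e^N$, two such states obey $\sum_{\n}\psi_{\n}\psi'_{\n}\leqslant e^{3N}\psi_{\bnu}\psi'_{\bnu}$. We apply this first to $\Psi$ and itself. We then apply it to $\bra{\bnu}e^{-tH'}$ and the right ground state of a translation-invariant $H'$. The results are
\begin{equation}
\psi_{\bnu}^2\geqslant e^{-3N},\qquad \bra{\bnu}e^{-tH'}\ket{\bnu}\geqslant e^{-3N-tE'} .
\label{S:flat}
\end{equation}

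\emph{Two replicas.} Introduce a second copy with variables $z'_k$. Put $\phi_k=(z_k,z_k')$, and use the bilinear form $\phi_i\cdot\phi_j=z_iz_j'+z_i'z_j$. Let $\mathcal C$ be the cone of non-negative combinations of products of such scalar products, formed from the $\phi_k$ and from auxiliary vectors $\zeta_1,\zeta_2,\ldots$ It is finitely generated in each degree, hence closed. The following operations preserve $\mathcal C$:
\begin{enumerate}
\item Multiplication by $\zeta\cdot\phi_k$, and the derivative with respect to $\phi_k$ in the direction $\zeta$.
\item The operator $\partial_i\partial_j'+\partial_i'\partial_j$. It turns a pair of factors $(\phi_i\cdot\beta)(\phi_j\cdot\beta')$ into $\beta\cdot\beta'$, and a factor $\phi_i\cdot\phi_j$ into a positive number.
\item Hopping evolution, or $e^{\bm x\cdot\n}$, applied to both replicas. These replace each $\phi_k$ by a non-negative combination of the $\phi_j$.
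\item The evolution $e^{-t(V+V')}$. Indeed, $-V-V'=\sum_k[n_kn_k'-\frac12(n_k+n_k')(n_k+n_k'-1)]$. The operator $n_kn_k'=\frac12(\phi_k\cdot\phi_k)\partial_k\partial_k'$ preserves $\mathcal C$, and every generator of $\mathcal C$ is an eigenvector of $n_k+n'_k$.
\end{enumerate}
A doubled Fock state lies in $\mathcal C$, and hence so do the doubled ground states. By item 2, contraction with the doubled left ground state also preserves $\mathcal C$.

Consider a normalized expectation $\av{\cdots}$ between the left and right ground states, with any factors $e^{-tH'}$ and $e^{\bm x\cdot\n}$ in between. Insert the operations of item 1 at fixed positions, each with its own vector $\zeta$. The result is a sum over pairings of the insertions, with non-negative coefficients and a factor $\zeta\cdot\zeta'$ per pair. Choosing $\zeta=(1,0)$ or $(0,1)$ turns an insertion into $b^\dagger$ or $b$ in a definite replica. A pairing then contributes exactly when each pair joins $b$ with $b^\dagger$ in the same replica, or two operators of equal type in different replicas.

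Take four insertions $b_1,b_2^\dagger,b_3,b_4^\dagger$, where the labels include the position in the operator product. Let $P_j\geqslant0$ be the coefficient of the pairing that joins $1$ with $j$, and put $G_{ij}=\av{b_ib_j^\dagger}$. Then
\[
\av{b_1b_2^\dagger b_3b_4^\dagger}=P_2+P_4,\qquad G_{12}G_{34}=P_2+P_3,\qquad G_{14}G_{32}=P_4+P_3 .
\]
With the notation $\av{A;B}=\av{AB}-\av A\av B$, it follows that
\begin{equation}
|\av{b_1b_2^\dagger\,;b_3b_4^\dagger}|\leqslant G_{14}G_{32}.
\label{S:trunc}
\end{equation}
With more insertions, a contributing pairing still contributes after the pair containing $b_1$ is moved to the other replica. By induction, every correlation function is at most the permanent of the matrix $G_{ij}$.

\emph{A triangle inequality.} Let $G(u,v)=\av{\mathcal T\,b(u)b^\dagger(v)}$ be the imaginary-time Green function between space-time points $u=(k_u,t_u)$ and $v$, with normal order at equal times. In the ground state of a translation-invariant $H'$,
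\begin{equation}
G(u,o)\,G(o,v)\leqslant C_\nu\,G(u,v),\qquad C_\nu=7\nu+1 .
\label{S:triangle}
\end{equation}
To prove this, put $y=G(u,o)G(o,v)/G(u,v)$. Let a bar denote the average of $n=n(o)$ in the positive worldline ensemble with sources at $u$ and $v$. Equation~\eqref{S:trunc} gives $|\overline n-y|\leqslant\nu$. The permanent bound gives $\overline{n(n-1)}\leqslant2\nu^2+4\nu y$. For $y\geqslant\nu$, the inequality $\overline n^{\,2}\leqslant\overline{n^2}$ yields $(y-\nu)^2\leqslant2\nu^2+4\nu y+y+\nu$. This forces $y\leqslant7\nu+1$.

\section{Strict monotonicity of \boldmath$D_q$}

Here $d$ and $\nu$ are arbitrary. Fix an integer $m\geqslant2$ with $m\nu>1$. Cover all but $o(L)$ sites by disjoint straight segments of $m$ sites, called cells.

By Eq.~\eqref{S:jumps} there is a $C_1$, independent of $t$, such that two properties hold with probability at least $1-2e^{-tL}$. There are at most $C_1tL$ jumps during $[-t,t]$, and $V\leqslant C_1L$ at some instant of this interval. At that instant the uncovered sites hold $o(L)$ bosons. Cells with at most one boson hold at most $L/m$, and cells with more than $K$ bosons hold at most $CL/K$. For large $K$, at least $2c_0L$ cells therefore contain between $2$ and $K$ bosons, with $c_0>0$ independent of $t$.

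Call a cell \emph{closed} if it contains between $2$ and $K$ bosons and no jump crosses its boundary during $[-t,t]$. Fix $t<c_0/(2C_1)$. Since a jump touches at most two cells, the number $M$ of closed cells satisfies
\begin{equation}
P(M<c_0L)\leqslant2e^{-tL}.
\label{S:closed}
\end{equation}
Let $\omega$ record the whole trajectory, except inside the closed cells during the open interval $(-t,t)$. The interaction is on-site, so given $\omega$ the states of the closed cells at time $0$ are independent. Only finitely many cell problems occur. Hence every state with the correct boson number has conditional probability at least some $p>0$. It follows that $\pi(\n)\leqslant2e^{-tL}+(1-p)^{c_0L}$, and so $D_\infty>0$. All amplitudes are positive, so $D_0=1$.

Suppose now that $D_q=D$ on an interval, and take $q\neq1$ in its interior. Put $\pi_q=\pi^q/R_q$. We write $S$ for Shannon entropy and $\mathcal K$ for relative entropy. The convex functions $L^{-1}\ln R_q$ converge to $sD(1-q)$ on the interval, so their derivatives converge too. Consequently,
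\begin{equation}
\av{\ln\pi}_{\pi_q}=-sDL+o(L),\qquad S(\pi_q)=sDL+o(L),\qquad \mathcal K(\pi_q|\pi)=o(L).
\end{equation}
Let $Q$ be the measure $P$ reweighted by $\pi_q/\pi$ at time $0$. Then $\mathcal K(Q|P)=o(L)$. Any event $A$ obeys $Q(A)\ln[1/P(A)]\leqslant\ln2+\mathcal K(Q|P)$, so Eq.~\eqref{S:closed} gives $Q(M<c_0L)\to0$.

For $|\delta|<p/4$, define a distribution $\varrho_\delta$ of Fock states as follows. Draw $\omega$ from $Q$. Then draw the closed cells independently from their conditional laws under $P$, with one change. In a cell with $n$ bosons, move probability $\delta$ from each of the states $(0,n,0,\ldots)$ and $(2,n-2,0,\ldots)$ to the state $(1,n-1,0,\ldots)$. The chain rule and the monotonicity of relative entropy give the first of the bounds
\begin{equation}
\mathcal K(\varrho_\delta|\pi)\leqslant C\delta^2L+o(L),\qquad
\frac{d}{d\delta}\av{\ln\pi}_{\varrho_\delta}\geqslant\av M_Q\ln2\geqslant cL .
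\label{S:bias}
\end{equation}
The second follows cell by cell from Eq.~\eqref{S:concave} with $n_i=1$, which holds for all values of the other occupations.

It remains to compare $\varrho_0$ with $\pi_q$. Marton's inequality \cite{Marton} states that a measure with relative entropy $\mathcal K$ with respect to a product measure on $M$ coordinates can be coupled to it so that, on average, at most $\sqrt{M\mathcal K/2}$ coordinates differ. Applied given $\omega$, it couples $\pi_q$ and $\varrho_0$ so that on average $o(L)$ closed cells differ. Listing these cells and their states requires entropy $o(L)$. Thus $S(\varrho_0)=S(\pi_q)+o(L)$, and
\[
\av{\ln\pi}_{\varrho_0}=-S(\varrho_0)-\mathcal K(\varrho_0|\pi)=-sDL+o(L).
\]
Choose $\delta$ with the sign of $q-1$. Jensen's inequality and Eq.~\eqref{S:bias} give
\[
\ln R_q\geqslant(q-1)\av{\ln\pi}_{\varrho_\delta}-\mathcal K(\varrho_\delta|\pi)
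\geqslant\left[sD(1-q)+c|q-1||\delta|-C\delta^2\right]L-o(L).
\]
For small $|\delta|$ this contradicts $D_q=D$. A non-increasing function that is constant on no interval is strictly decreasing, which proves Eq.~\eqref{eq:strict}.

\section{Upper bound on the amplitudes in the Mott insulator}

From here on, $d=1$, $\nu$ is an integer, and $|k|$ denotes distance on the ring. In this section $\Delta>0$. Time evolution is generated by $\hat H=H-E-\mu(\hat N-N)$, and we write $G(k,t)$ for $G(u,v)$ with $u-v=(k,t)$. A shift of $\mu$ by $\mu'$ only multiplies $G(k,t)$ by $e^{\mu't}$.

\emph{Decay in time.} First put $\mu$ in the middle of the gap. For large $L$, we then have $\hat H\geqslant\gamma=\Delta/3$ in the sectors with $N\pm1$ bosons. With $B=L^{-1/2}\sum_kb_k$, evaluating commutators gives
\[
0\leqslant\av{b_k^\dagger\hat Hb_k}\leqslant(2\eta+\mu)\nu,\qquad
\av{b_k\hat Hb_k^\dagger}+\av{b_k^\dagger\hat Hb_k}=2\nu-\mu,\qquad
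\av{B\hat HB^\dagger}+\av{B^\dagger\hat HB}=2\nu-2\eta-\mu .
\]
The first relation gives $\mu\geqslant-2\eta$. The third then gives $\gamma(2\av{B^\dagger B}+1)\leqslant2\nu$. The spectral theorem, and Jensen's inequality with the second relation, yield
\begin{equation}
\sum_kG(k,t)\leqslant Ce^{-\gamma|t|},\qquad G(0,t)\geqslant c\quad\text{for }|t|\leqslant1 .
\label{S:time}
\end{equation}

\emph{Ward identity.} Let $y_k(t)$ be Lipschitz in $t$ and independent of $t$ at large positive and at large negative times. Along a trajectory, $\sum_ky_kn_k$ changes through jumps, through the time dependence of $y$, and at the sources. Subtracting the same balance without sources gives
\begin{equation}
[y(u)-y(v)]\,G(u,v)=\int dt\,\Big\langle\eta\sum_{i\sim j}(y_i-y_j)\,b_i^\dagger b_j(t)+\sum_k\dot y_k\,n_k(t)\,;\,b(u)b^\dagger(v)\Big\rangle .
\label{S:ward}
\end{equation}
The terms at $t=\pm\infty$ cancel because the ground state at finite $L$ is non-degenerate.

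Take $u=(0,0)$ and $y=\min\{1,[R+1-\max(|k|,|t|)]_+\}$ with integer $R$. Let $\mathcal S_R$ be the shell $R\leqslant\max(|k|,|t|)\leqslant R+1$. For $v$ beyond this shell, Eqs.~\eqref{S:ward} and \eqref{S:trunc} give
\begin{equation}
G(u,v)\leqslant C\int dt\sum_{i:\,(i,t)\in\mathcal S_R}\ \sum_{|j-i|\leqslant1}G(u,(i,t))\,G((j,t),v).
\label{S:simon}
\end{equation}
This yields a finite-size criterion. Let $w(k,t)\geqslant1$ be submultiplicative and locally bounded. If the integral of $Gw$ over $\mathcal S_R$ is below a constant that depends only on $\eta$ and $w(\pm1,0)$, then $Gw$ is bounded uniformly in $L$. Indeed, $w_\Lambda=\min(w,\Lambda)$ is bounded and submultiplicative. Beyond the shell, Eq.~\eqref{S:simon} bounds $Gw_\Lambda$ by half its supremum. The supremum is thus determined within distance $R+1$, and we let $\Lambda\to\infty$.

By Eq.~\eqref{S:time}, some shell of bounded radius has as small an integral of $G$ as required. The criterion then holds for $w=e^{m|k|}$ with a small $m>0$ independent of $L$. Hence $\xi<\infty$.

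\emph{Decay at the optimal rate.} Let $0<\kappa<1/\xi$. We claim that there are $\kappa_1>\kappa$ and $\omega>0$ such that, for all large $L$ and a suitable $\mu$,
\begin{equation}
G(k,t)\leqslant Ce^{-\kappa_1|k|-2\omega|t|}.
\label{S:decay}
\end{equation}
Fix $\kappa<\kappa_1<\kappa_2<m<1/\xi$, and put $\vartheta=\kappa_2/m$ and $\omega=(1-\vartheta)\gamma/4$. It suffices to show that every sequence of sizes has a subsequence on which Eq.~\eqref{S:decay} holds. Choose the subsequence so that the midgap Green function converges on $\mathbb Z^2$, to $G_\infty$.

By Eq.~\eqref{S:triangle}, the function $F(k,t)=-\ln[G_\infty(k,t)/C_\nu]-mk$ is subadditive. Since $m<1/\xi$, it satisfies $F(k,0)\geqslant\liminf_jF(jk,0)/j\geqslant0$. For integers $t>0>t'$ we get
\[
|t'|F(k,t)+tF(k',t')\geqslant F(|t'|k+tk',0)\geqslant0 .
\]
Hence $\mu_*=\inf_{k,\,t>0}F(k,t)/t$ satisfies $F(k,t)\geqslant\mu_*t$ everywhere. It is finite because $G_\infty(0,\pm1)>0$. Reflection symmetry now gives $G_\infty\leqslant C_\nu e^{-m|k|-\mu_*t}$. A weighted geometric mean with Eq.~\eqref{S:time} gives
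\[
G_\infty(k,t)\leqslant Ce^{-\kappa_2|k|-\vartheta\mu_*t-4\omega|t|}.
\]
Thus $G_\infty w$ is summable for $w=\max\{1,e^{\kappa_1|k|+\vartheta\mu_*t+2\omega|t|}\}$. Non-integer times are controlled by $G(k,t)\leqslant CG(k,\lceil t\rceil)$, which follows from Eqs.~\eqref{S:triangle} and \eqref{S:time}. The finite-size criterion therefore holds for one large $R$ and all large $L$ in the subsequence. Shifting $\mu$ by $\vartheta\mu_*$ proves Eq.~\eqref{S:decay}.

\emph{Response to a weak field.} Let $\bm x$ satisfy $|x_{k+1}-x_k|\leqslant\kappa$ on the ring. Let $g(t)=t/T$ for $|t|\leqslant T$, and $g(t)=\mathrm{sgn}\,t$ otherwise. We reweight the trajectories by $e^{\theta X}$, where $0\leqslant\theta\leqslant1$ and
\[
X=\int dt\,\dot g(t)\,\bm x\cdot[\n(t)-\bnu].
\]
Equations~\eqref{S:trunc} and \eqref{S:ward} remain valid in the reweighted ensemble. Its Green function obeys $\partial_\theta G_\theta(u,v)=\av{X;b(u)b^\dagger(v)}_\theta$. Define
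\[
\widetilde G(u,v)=G_\theta(u,v)\,e^{-\theta[g(t_u)x_{k_u}-g(t_v)x_{k_v}]}.
\]
Use Eq.~\eqref{S:ward} with $y_k(t)=[g(t)-g(t_u)]x_k$ to eliminate $X$. The source terms combine to $g(t_u)(x_{k_v}-x_{k_u})\widetilde G$, and the hopping term is bounded by Eq.~\eqref{S:trunc}. With $u-v=(k,t)$,
\begin{equation}
\partial_\theta\widetilde G(u,v)\leqslant\kappa|k|\,\widetilde G(u,v)+\frac{\eta\kappa e^\kappa}{T}\int dt'\,|t'-t_u|\sum_{i\sim j}\widetilde G(u,(i,t'))\,\widetilde G((j,t'),v).
\label{S:flow}
\end{equation}
We compare $\widetilde G$ with
\[
U_\theta(k,t)=C_2\,\frac{e^{\theta-(1-\theta)(\kappa|k|+\omega|t|)}}{(1+|k|)^2(1+|t|)^3},\qquad
\partial_\theta U_\theta=(1+\kappa|k|+\omega|t|)\,U_\theta .
\]
By Eq.~\eqref{S:decay}, we can choose $C_2$ so that $\widetilde G\leqslant U_\theta$ at $\theta=0$.

As long as $\widetilde G\leqslant2U_\theta$, the last term of Eq.~\eqref{S:flow} is at most $(C/T)(1+|t|)U_\theta$. To see this, combine the exponentials by the triangle inequality for distances. The remaining sum is $O[(1+|k|)^{-2}]$ and the remaining integral is $O[(1+|t|)^{-2}]$. Fix $T$, independently of $L$, so that this term is at most $(1+\omega|t|)U_\theta$. Then $\partial_\theta(\widetilde G-U_\theta)\leqslant\kappa|k|(\widetilde G-U_\theta)$, which improves the assumed bound to $\widetilde G\leqslant U_\theta$.

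At fixed $L$ the variable $X$ is bounded, so Eq.~\eqref{S:decay} shows that $\widetilde G/U_\theta\to0$ as $|t|\to\infty$, uniformly in $\theta$. Hence $\sup_{u,v}\widetilde G/U_\theta$ is continuous in $\theta$, and $\widetilde G\leqslant U_\theta$ holds up to $\theta=1$.

Number conservation gives $\sum_j\av{n_i(t);n_j(t')}_\theta=0$, and likewise for the sum over $i$. Also, $G_\theta(u,v)G_\theta(v,u)=\widetilde G(u,v)\widetilde G(v,u)$. With Eq.~\eqref{S:trunc},
\[
\partial_\theta^2\ln\av{e^{\theta X}}=-\frac12\iint dt\,dt'\,\dot g(t)\dot g(t')\sum_{i,j}(x_i-x_j)^2\av{n_i(t);n_j(t')}_\theta
\leqslant CL\sum_k\frac{k^2}{(1+|k|)^4}.
\]
Since $\av X=0$, we conclude that $\av{e^X}\leqslant e^{CL}$.

The equal-time variable $X_0=2\bm x\cdot[\n(0)-\bnu]$ differs from $X$ by at most $2\kappa\mathcal J$, where $\mathcal J$ counts the jumps in $[-T,T]$. H\"older's inequality and Eq.~\eqref{S:jumps} give $\av{e^{\beta X_0}}\leqslant e^{CL}$ for each $0<\beta<1$. Keeping one Fock state in this average,
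\[
\psi_{\n}^2\leqslant\exp[CL-2\beta\,\bm x\cdot(\n-\bnu)],
\]
with $C$ independent of $\bm x$. Summation by parts and linear-programming duality give $\max_{\bm x}\bm x\cdot(\n-\bnu)=\kappa W(\n)$. Since $\beta\kappa$ can be arbitrarily close to $1/\xi$, Eq.~\eqref{eq:upper} follows.

\section{Lower bound on the amplitudes}

In this section $\kappa>1/\xi$, and no gap is assumed.

\emph{Response to an imaginary vector potential.} Consider
\begin{equation}
H_{\kappa,\upsilon}=V-\eta\sum_k\left(e^\kappa b_{k+1}^\dagger b_k+e^{-\kappa}b_k^\dagger b_{k+1}\right)-\upsilon\sum_kb_k^\dagger b_{k+r},\qquad\upsilon\geqslant0,
\end{equation}
with lowest eigenvalue $E_L(\kappa,\upsilon)$, and write $E_L=E_L(0,0)$. We show that for some $\delta>0$ and infinitely many $L$,
\begin{equation}
E_L(\kappa,0)\leqslant E_L-\delta L .
\label{S:twist}
\end{equation}
The long hop is an auxiliary probe, whose effect we bound from both sides.

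Apply Eq.~\eqref{S:triangle} at equal times along $L$ steps of length $r$, which close around the ring. In the ground state of $H_{\kappa,\upsilon}$ this gives $\av{b_k^\dagger b_{k+r}}^L\leqslant C_\nu^{L-1}\nu$. By the Hellmann-Feynman theorem,
\begin{equation}
E_L(\kappa,0)-E_L(\kappa,\upsilon)\leqslant C_\nu\upsilon L .
\label{S:probe}
\end{equation}

For the other side, put $a_k(\m)=\bra{\m}b_k\ket\Psi>0$, where $\m$ has $N-1$ bosons. Write the left ground state of $H_{\kappa,\upsilon}$ as $\psi_{\n}e^{\varphi(\n)}$, and let $Y_k(\m)=\kappa+\varphi(\m+\e_{k+1})-\varphi(\m+\e_k)$. Multiply its eigenvalue equation by $\psi_{\n}e^{-\varphi(\n)}$ and sum over $\n$. With $Z_k=Y_k+\dots+Y_{k+r-1}$,
\begin{equation}
E_L-E_L(\kappa,\upsilon)=\sum_{\m,k}\left[2\eta\,a_ka_{k+1}(\cosh Y_k-1)+\upsilon e^{\kappa r}a_ka_{k+r}e^{-Z_k}\right].
\end{equation}
All terms are non-negative. Call $(\m,k)$ \emph{good} if $a_j\geqslant\epsilon\max(a_k,a_{k+r})$ for $k\leqslant j\leqslant k+r$. We use $2(\cosh Y-1)\geqslant Y^2$, $\sum_jY_j^2\geqslant Z_k^2/r$ and $e^{-Z}\geqslant1-Z$, and note that each bond enters $r$ of the $Z_k$. Minimizing over $Z_k$ gives
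\begin{equation}
E_L-E_L(\kappa,\upsilon)\geqslant\sum_{\rm good}a_ka_{k+r}\Big[\frac{\eta\epsilon^2}{r^2}Z_k^2+\upsilon e^{\kappa r}(1-Z_k)\Big]
\geqslant\upsilon e^{\kappa r}\Big(1-\frac{\upsilon e^{\kappa r}r^2}{4\eta\epsilon^2}\Big)\sum_{\rm good}a_ka_{k+r}.
\label{S:gain}
\end{equation}

The unrestricted sum of $a_ka_{k+r}$ is $L\av{b_0^\dagger b_r}$. We check that the other terms contribute little. The off-diagonal elements of $H$ are symmetric and non-positive. For neighbors $i,j$, the arithmetic-geometric mean inequality therefore gives
\[
\sum_{\m}a_j^2\,\frac{(H-E)a_i}{a_i}\leqslant\av{b_j^\dagger(H-E)b_j}\leqslant2\eta\nu .
\]
The commutator $[H,b_i]$ gives $(H-E)a_i=\eta(a_{i-1}+a_{i+1})-m_ia_i$. Hence $\eta\sum_{\m}a_j^3/a_i\leqslant2\eta\nu+\av{n_in_j}\leqslant C$.

Let $\beta_r(\epsilon)$ be the sum of $a_0^2$ over all $\m$ with $\min_{0\leqslant j\leqslant r}a_j<\epsilon a_0$. The last bound gives $\beta_1(\epsilon)\leqslant C\epsilon$. Splitting according to whether $a_1<\epsilon a_0$ gives $\beta_r(\epsilon\epsilon')\leqslant\beta_1(\epsilon)+\epsilon^{-2}\beta_{r-1}(\epsilon')$ for $\epsilon,\epsilon'\leqslant1$. By induction, $\beta_r(\epsilon)\to0$ as $\epsilon\to0$, uniformly in $L$. The terms that are not good sum to at most $2L\beta_r(\epsilon)$.

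Since $\kappa>1/\xi$, we can fix $r$ with $e^{\kappa r}\rho(r)>C_\nu+2$. Choose $\epsilon$ small, and then $\upsilon$ small. The right-hand side of Eq.~\eqref{S:gain} then exceeds $(C_\nu+1)\upsilon L$ for infinitely many $L$. With Eq.~\eqref{S:probe}, this proves Eq.~\eqref{S:twist} with $\delta=\upsilon$.

\emph{Transport through an open chain.} Fix $t>0$, and let $\ell$ be a large size for which Eq.~\eqref{S:twist} holds. Let $H^\circ$ be the BHH on an open chain of $\ell$ sites. We claim that there are integers $K$ and $J$, with $K$ independent of $\ell$ and $(t\delta-4\nu)/\kappa\leqslant J\leqslant K$, such that $\bm\chi=\bnu+K(\e_1+\e_\ell)$ satisfies
\begin{equation}
\bra{\bm\chi\pm J(\e_\ell-\e_1)}e^{-tH^\circ}\ket{\bm\chi}\geqslant e^{-tE_\ell-(\kappa J+4\nu)\ell},\qquad
\bra{\bm\chi}e^{-tH^\circ}\ket{\bm\chi}\geqslant e^{-tE_\ell-7\nu\ell}.
\label{S:cell}
\end{equation}

On the ring of $\ell$ sites, Eq.~\eqref{S:flat} gives $\bra{\bnu}e^{-tH_{\kappa,0}}\ket{\bnu}\geqslant e^{-3\nu\ell-tE_\ell+t\delta\ell}$. Multiplying $\eta$ by $e$ and dropping $V$ shows that trajectories with more than $K\ell/3$ jumps contribute at most $\exp(-K\ell/3+2e\eta\nu t\ell\cosh\kappa)$. For large $K$ this is less than half of the total.

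Each remaining trajectory carries the same net number $J$ of bosons across every bond, with $|J|\leqslant K$. Its weight is $e^{\kappa J\ell}$ times its weight at $\kappa=0$. For some $J$, the total weight $\mathcal Z_J$ of these trajectories at $\kappa=0$ therefore obeys
\[
\mathcal Z_J\geqslant c\,e^{-tE_\ell+(t\delta-3\nu-\kappa J)\ell}.
\]
Since also $\mathcal Z_J\leqslant e^{-tE_\ell}$, the lower bound on $J$ follows.

In each of these trajectories, some three consecutive bonds carry at most $K$ jumps in total. By translation invariance, a fraction at least $1/\ell$ of the weight has this property with $(\ell,1)$ as the middle bond. Erase the jumps on that bond, and add $K$ bosons to each of the sites $1$ and $\ell$ at the initial time. The result is an open-chain trajectory from $\bm\chi$ to $\bm\chi+J(\e_\ell-\e_1)$.

The occupations of the two end sites are never lowered by this operation, and they stay at most $\nu+3K$. So the remaining jump factors do not decrease, and $\int V$ grows by a bounded amount. The erased jumps, summed over their number, directions and times, have bounded weight. The open-chain matrix element is thus at least $c\mathcal Z_J/\ell$, with $c$ independent of $\ell$. Together with reflection symmetry, this gives the first bound in Eq.~\eqref{S:cell}.

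The same construction with $\kappa=0$ and time $t/2$ gives a state $\bm\chi'$ with $\bra{\bm\chi'}e^{-tH^\circ/2}\ket{\bm\chi}\geqslant(c/\ell)e^{-tE_\ell/2-3\nu\ell}$. We take $K$ large enough for both constructions. The square of this element is a lower bound on $\bra{\bm\chi}e^{-tH^\circ}\ket{\bm\chi}$, which gives the second bound.

\emph{Small rearrangements.} Let $\n,\n'$ have height functions bounded by $2\Gamma a$, with $a$ large. Then, with $C$ independent of $a$,
\begin{equation}
\ln\psi_{\n}\geqslant\ln\psi_{\n'}-C\ln a\,\Big(L+\sum_k|h_k-h_k'|\Big).
\label{S:move}
\end{equation}
To see this, unroll the ring and place boson $j$ at the first site $k$ with $\nu k+h_k\geqslant j$. Do the same for $h'$. The displacements $r_j$ between the two placements satisfy $r_j\leqslant Ca$ and $\sum_{j=1}^Nr_j=\sum_k|h_k-h_k'|$. Move all bosons straight to their targets during a time $1/a$. Boson $j$ stays within $Ca$ of the site $j/\nu$, so all occupations are at most $Ca$ and $V\leqslant CaL$. Keeping only these trajectories in the first-quantized form of $\Psi=e^{-(H-E)/a}\Psi$ gives
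\[
\Phi_{\n}\geqslant e^{-CL}\,\Phi_{\n'}\prod_j\frac{(\eta/a)^{r_j}}{r_j!}.
\]
Together with $\n!\leqslant(Ca)^N$, this is Eq.~\eqref{S:move}.

\emph{Flattening the height function.} Divide a long ring into blocks $B$ of $\ell$ sites, separated by links of $3K$ sites. Leftover sites are filled with $\nu$ bosons each and joined to one link, which affects only $L$-independent factors.

A \emph{staircase} is specified by levels $z_B\in J\mathbb Z$ with $|z_{B+1}-z_B|\leqslant J$. Every block is in the state $\bm\chi$. The link after block $B$ holds $3K\nu-2K+z_{B+1}-z_B\geqslant0$ bosons, all on its first site. The height then equals $z_B$ on the interior bonds of $B$.

One step moves every non-zero level by $J$ towards zero, in two stages. During a time $t$, each block with $z_B\neq0$ transports $J$ bosons in the appropriate direction. The other blocks return to $\bm\chi$, and the links do not move. The block amplitudes are bounded by Eq.~\eqref{S:cell}. During a further time $1/\ell$, a bounded number of hops within each link and its two adjacent sites restores the staircase form. The links and the second stage cost a factor $c\ell^{-C}$ per block, with constants independent of $\ell$.

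The ground-state energy per site converges, by the usual subadditivity argument. Hence the factors $e^{-tE_\ell}$ cancel against $e^{tE}$ up to $e^{o(1)L}$, where $o(1)$ vanishes as $\ell\to\infty$. Take $\ell$ large. The identity $\Psi=e^{-(t+1/\ell)(H-E)}\Psi$ then shows that a step from $\n$ to $\n'$ obeys
\[
\ln\psi_{\n}\geqslant\ln\psi_{\n'}-\kappa J\ell\,\#\{B:z_B\neq0\}-8\nu L .
\]
After $\max_B|z_B|/J$ steps all levels vanish. By Eqs.~\eqref{S:move} and \eqref{S:flat}, the final staircase has $\ln\psi\geqslant-CL\ln a$.

Now let $\n$ be regular. Average its heights over a moving window of $\lfloor a^{3/2}\rfloor$ sites. The average stays within $a^{7/8}$ of $h$, and its increments are $O(a^{-5/8})$. Let $z_B$ be the multiple of $J$ nearest to its value at the first site of $B$. For large $a$ this defines a staircase whose heights are within $O(a^{7/8})$ of $h$. Applying Eq.~\eqref{S:move} once more,
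\[
\ln\psi_{\n}\geqslant-\kappa\sum_k|h_k|-\frac{8\nu\Gamma}{J}\,aL-CLa^{7/8}\ln a .
\]
Choose $t$ so large that $J>16\nu\Gamma/\epsilon$, where $\epsilon$ is the tolerance in Eq.~\eqref{eq:lower}. Then choose $\ell$, then $a$, and finally $L$. This proves Eq.~\eqref{eq:lower}.

\section{Summation over Fock states}

Let the $n_k$ be independent with the geometric law $\nu^n/(1+\nu)^{n+1}$, of mean $\nu$ and variance $\sigma^2=\nu(\nu+1)$. Every configuration with $\nu L$ bosons has probability $e^{-sL}$. A sum over Fock states is therefore $e^{sL}$ times an expectation $\mathbb E$ over the random walk $h_k$, restricted to $h_L=h_0$.

Put $\lambda=2q\kappa$ and $a=\lambda^{-1/3}$, and cut the walk into segments of $\lfloor Ta^2\rfloor$ steps with $T\geqslant2$. For a segment starting at height $ay$, Donsker's theorem gives, as $q\to0$,
\begin{equation}
\mathbb E\,e^{-\lambda\sum_k|h_k|}\to\mathbb E\,e^{-\int_0^T|y+\sigma\mathcal B_t|\,dt}=(e^{-T\mathcal H}1)(y),\qquad
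\mathcal H=-\tfrac12\sigma^2\partial_y^2+|y|,
\label{S:FK}
\end{equation}
where $\mathcal B$ is a standard Brownian motion. The convergence is uniform in $y$, because the functions on the left are equicontinuous and uniformly small at large $|y|$. The ground state of $\mathcal H$ is even, so on $y>0$ it is an Airy function with vanishing derivative at the origin. This gives the eigenvalue $\varepsilon_0$ of Eq.~\eqref{eq:airy}.

Suppose first that $\Delta>0$ and $\kappa<1/\xi$. The operator $e^{-\mathcal H}$ is bounded from $L^\infty$ to $L^2$ and from $L^2$ to $L^\infty$, so the limit in Eq.~\eqref{S:FK} is at most $Ce^{-T\varepsilon_0}$. Insert Eq.~\eqref{eq:upper} into $R_q$, sum over the at most $2N+1$ values of the minimizing baseline in $W$, and drop the restriction $h_L=h_0$. The Markov property gives, for small $q$,
\[
\limsup_{L\to\infty}\frac{\ln R_q}{L}\leqslant s+Cq-\lambda^{2/3}\left(\varepsilon_0-C/T\right).
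\]

Suppose next that $\kappa>1/\xi$, with no assumption on $\Delta$. Start the walk at $h_0=0$. Keep only segments that end in $[-a,a]$, stay in $[-\Gamma a,\Gamma a]$, and vary by at most $a^{7/8}/2$ over any $a^{3/2}$ steps. The last condition fails with probability at most $CTa^2e^{-ca^{1/4}}$, which tends to zero.

With the first condition alone, the limiting expectation is at least $ce^{-T\varepsilon_0}$, uniformly for $|y|\leqslant1$, because the ground state of $\mathcal H$ is positive. For large $\Gamma=\Gamma(T)$, the second condition removes at most half of it. Steering the last stretch of the walk slowly back to $h_L=0$ costs a factor independent of $L$. All configurations obtained in this way are regular. Since $2qa=\lambda^{2/3}/\kappa$, Eq.~\eqref{eq:lower} gives, for small $q$,
\[
\liminf_{L\to\infty}\frac{\ln R_q}{L}\geqslant s-\lambda^{2/3}\left(\varepsilon_0+C/T+\epsilon/\kappa\right).
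\]

Along any sequence that defines $D_q$, we have $L^{-1}\ln R_q\to s(1-q)D_q$. Let $q\to0$, then $\epsilon\to0$ and $T\to\infty$, and finally $\kappa\to1/\xi$. Since $\varepsilon_0\lambda^{2/3}=sA_\nu(q\kappa)^{2/3}$, we obtain
\[
\limsup_{q\to0}\frac{1-D_q}{q^{2/3}}\leqslant\frac{A_\nu}{\xi^{2/3}}\quad\text{for every }\eta,\qquad
\liminf_{q\to0}\frac{1-D_q}{q^{2/3}}\geqslant\frac{A_\nu}{\xi^{2/3}}\quad\text{if }\Delta>0 .
\]
For $\xi=\infty$ the second inequality holds because $D_q\leqslant1$. This proves Eq.~\eqref{eq:main}.

\end{document}
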